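\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lowest threshold visibility for testing local realism with an arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold visibility of the singlet state on the entire range of
measurement settings is $1/K_G(3)\approx 0.692$, where $K_G(3)$ is the
Grothendieck constant of order three. It is shown analytically that no other
source has a lower threshold. If one observer uses a spin analyzer of
visibility at most $1/K_G(3)$, then a local realistic model exists for every
shared state and for all two-outcome measurements of the other observer, in any
dimension. This bound is exact, and it replaces the previous value $0.525$ for
such tests. For two imperfect spin analyzers the same threshold applies to the
product of their visibilities.
\end{abstract}

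\maketitle

According to Bell's theorem \cite{Bell}, some quantum correlations have no
local realistic explanation. This is usually demonstrated with the
Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{CHSH}, which uses two
settings on each side. Noise destroys the violation, so one wants to know how
much noise the best possible test can tolerate.

One way to improve a test is to admit all settings. Let a spin analyzer of
visibility $V$, set along the unit vector $\vec b$, be described by the effects
\begin{equation}
\tfrac12\bigl(1+m'V\,\vec b\cdot\vec\sigma\bigr),\qquad m'=\pm1 .
\label{analyzer}
\end{equation}
If the source emits singlets and the other analyzer is perfect, the joint
probability is $\frac14(1-mm'V\vec a\cdot\vec b)$. Bene \cite{Bene} argued
that it has a local realistic representation for all $\vec a,\vec b$ only up to
$V=1/3$. His derivation assumes that the two particles have the same response
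function up to a sign. Without this assumption Werner's model \cite{Werner}
reaches $1/2$, and the true threshold is \cite{AGT}
\begin{equation}
V_c=1/K_G(3).
\end{equation}
It is known that $0.687<V_c<0.697$ \cite{FW}. The narrowest interval at present
is $0.69193<V_c<0.69236$, due to Pokutta, as reported in Ref.~\cite{Capibara}.
Very recently the threshold of the noisy singlet was shown to be unchanged by
generalized measurements \cite{Zhang}.

Another way to improve a test is to change the source. This can matter:
against detector losses, weakly entangled states do better than the singlet
\cite{Eberhard}. One therefore has to ask below which visibility the analyzer
(\ref{analyzer}) is useless with \emph{every} source. Quintino \emph{et al.}
\cite{QBHB} proved that it is useless up to $V\approx0.515$ when the other
observer makes two-outcome measurements. Hirsch, Quintino and Brunner
\cite{HQB} reached $0.525$, for any number of outcomes, and we know of no
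better bound valid for all states. For individual partially entangled states,
models have been obtained by computer \cite{Capibara}. In the present paper the
remaining gap is closed for two-outcome tests. We prove the following.
\begin{enumerate}
\item[(A)] Let Bob measure a qubit with the analyzer (\ref{analyzer}), in
arbitrary directions. Let Alice make arbitrary two-outcome measurements on a
system of any dimension. The joint probabilities have a local realistic
representation for every shared state if and only if $V\le V_c$.
\item[(B)] Let both observers use spin analyzers, of visibilities $V_A$ and
$V_B$, in arbitrary directions. The joint probabilities have a local realistic
representation for every two-qubit state if and only if $V_AV_B\le V_c$.
\end{enumerate}
The ``only if'' parts follow from the singlet. For the ``if'' parts we convert
an optimal model of the singlet, whose form is unknown, into a model for any
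other state without any loss of visibility. The proof uses the result of
Ref.~\cite{AGT} and the bounds of Ref.~\cite{FW}. All other steps can be checked
by hand.

A local realistic representation is one of the form
\begin{equation}
P_{HV}(m,m')=\int d\rho(\lambda)\,
\frac{1+mA(\lambda)}2\,\frac{1+m'B(\vec b,\lambda)}2 .
\label{hv}
\end{equation}
Here $\rho$ is a probability measure that does not depend on the settings,
$|A|,|B|\le1$, and $A$ depends on Alice's measurement. It suffices to prove (A)
for $V=v$, where
\begin{equation}
0.685\le v<V_c<0.7 .
\label{range}
\end{equation}
Smaller visibilities are reached by rescaling $B$. The value $V_c$ follows
because the local correlations for finitely many settings form a closed set.
Models for all finite sets of settings give a model for all settings at once,
by compactness of the probability measures on the space of outcome assignments.

We start from random functions $f(\vec a)$ and $g(\vec b)$ on the unit sphere,
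jointly measurable in the direction and the hidden variable, with three
properties. Angular brackets denote the average over this hidden variable.
\begin{enumerate}
\item The functions are odd, $|f|,|g|\le1$, and
\begin{equation}
\langle f(\vec a)g(\vec b)\rangle=v\,\vec a\cdot\vec b .
\label{seed}
\end{equation}
\item Their joint distribution is invariant under a common rotation of the
arguments, and under the exchange of $f$ and $g$.
\item It is also invariant under $(f,g)\to(-f,-g)$. Hence the average of a
product of one or three function values vanishes.
\end{enumerate}
These properties do not restrict generality. Choose finitely many unit vectors
whose convex hull contains the ball of radius $\eta=\sqrt{v/V_c}$. On these
vectors, take a model of the singlet at visibility $V_c$ with finitely many
hidden values, and reverse Bob's sign. Using a triangulation of the hull, write
$\eta\vec a$ as a convex combination of the chosen vectors, and let $f(\vec a)$
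be the same combination of Alice's responses \cite{HQVNB}. Define $g$ likewise.
This gives Eq.~(\ref{seed}). Finally take the odd parts, and add to the hidden
variable a uniformly random rotation, a random sign, and a coin that exchanges
$f$ and $g$. A similar symmetrization is used in Ref.~\cite{Zhang}.

Let $d\xi$ be the uniform probability measure on the sphere, and put
$\vec f_1=3\int\vec\xi f(\vec\xi)\,d\xi$ and
$\vec g_1=3\int\vec\xi g(\vec\xi)\,d\xi$. Property 2 gives
\begin{equation}
\langle\vec f_1f(\vec a)\rangle=G\vec a,\qquad
\langle\vec g_1g(\vec b)\rangle=G\vec b,
\label{G}
\end{equation}
with $3G=\langle|\vec f_1|^2\rangle=\langle|\vec g_1|^2\rangle$. By
Eq.~(\ref{seed}), $\langle\vec f_1\cdot\vec g_1\rangle=3v$. The Cauchy-Schwarz
inequality thus yields
\begin{equation}
G\ge v .
\label{Gv}
\end{equation}

Let us now describe the probabilities to be reproduced. Choose the $z$ axis so
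that Bob's reduced state is $\varrho=\frac12(1+p\sigma_z)$ with $0\le p\le1$,
and put $s=\sqrt{1-p^2}$. Alice's two outcomes leave Bob with unnormalized
states $\varrho_\pm\ge0$, where $\varrho_++\varrho_-=\varrho$. Therefore
\begin{equation}
P_{QM}(m,m')=\tfrac14\bigl(1+m\alpha+m'vp\,b_z+mm'\,\vec w\cdot\vec b\bigr),
\label{qm}
\end{equation}
where $\alpha={\rm tr}(\varrho_+-\varrho_-)$ and
$\vec w=v\,{\rm tr}[(\varrho_+-\varrho_-)\vec\sigma]$.

Take $c\ge0$ and a unit vector $\vec d$, and write
\begin{equation}
h=d_z,\qquad y=c+vph .
\end{equation}
We have $\varrho_+-\varrho_-=\sqrt\varrho\,M\sqrt\varrho$ for some operator
$-1\le M\le1$. Hence $|c\alpha+\vec d\cdot\vec w|$ is at most the trace norm of
$\sqrt\varrho\,(c+v\vec d\cdot\vec\sigma)\sqrt\varrho$. This $2\times2$ matrix
has trace $y$ and determinant $s^2(c^2-v^2)/4$, so
\begin{equation}
|c\alpha+\vec d\cdot\vec w|\le
\begin{cases}
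|y|,&c\ge v,\\[2pt]
\sqrt{y^2+s^2(v^2-c^2)},&c<v .
\end{cases}
\label{target}
\end{equation}

By an \emph{ensemble} with mean $\vec u$ we shall understand a probability
measure $\rho$ together with a response $B$ for Bob, such that
$\int B(\vec b,\lambda)\,d\rho=\vec u\cdot\vec b$. Let $Z$ be the set of pairs
$(\alpha,\vec w)$ for which some $A$ with $|A|\le1$ satisfies
\begin{equation}
\int A\,d\rho=\alpha,\qquad
\int A\,B(\vec b,\cdot)\,d\rho=\vec w\cdot\vec b\quad\mbox{for all }\vec b .
\end{equation}
The set $Z$ is convex and symmetric about the origin. It is compact, because the
admissible $A$ form a weak-$*$ closed subset of the unit ball of
$L^\infty(\rho)$. Denote its support function by
\begin{equation}
H(c,\vec d)=\max_{(\alpha,\vec w)\in Z}\,(c\alpha+\vec d\cdot\vec w).
\end{equation}
The responses $A=\pm1$ show that
\begin{equation}
H\ge|c+\vec u\cdot\vec d| .
\label{const}
\end{equation}
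If ensembles are mixed, with the label included in the hidden variable, then
their means are averaged, and $H$ is at least the average of their support
functions.

Suppose that an ensemble has mean $vp\,\vec e_z$, and that its $H$ is at least
the right-hand side of Eq.~(\ref{target}). By the separation theorem, $Z$ then
contains every quantum pair $(\alpha,\vec w)$, and Eq.~(\ref{qm}) has the form
(\ref{hv}) for all of Alice's measurements. The directions with $\vec d=0$ or
$c\ge v$ are covered by Eq.~(\ref{const}). Thus (A) is reduced to finding, for
each $p$, an ensemble with mean $vp\,\vec e_z$ such that
\begin{equation}
(H-y)(H+y)\ge s^2(v^2-c^2)
\label{goal}
\end{equation}
for all $0\le c<v$ and all unit vectors $\vec d$. Inclusion criteria of this kind
are known from the theory of steering \cite{NNG}. The difference here is that
Bob's response need not come from a quantum state.

We use three kinds of ensembles. With the abbreviations
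\begin{equation}
E_0=\sqrt{1+c^2}-1,\qquad E_1=\frac{c^2}{8(1+c)},
\end{equation}
for which $E_0\ge E_1$, they are as follows.
\begin{enumerate}
\item \emph{The polarized ensembles.} Bob's response is $B=\pm b_z$. The means
are $\pm\vec e_z$, and $H\ge|c\pm h|$.

\item \emph{The unbiased ensemble.} The hidden variable is that of
Eq.~(\ref{seed}), and $B=g(\vec b)$. The mean is zero. Given $c$ and $\vec d$,
Alice picks a unit vector $\vec n\perp\vec d$, puts
$\vec d_\pm=(\vec d\pm c\vec n)/\sqrt{1+c^2}$, and responds with
\begin{equation}
A=\frac{1+g(\vec n)}2f(\vec d_+)+\frac{1-g(\vec n)}2f(\vec d_-).
\end{equation}
This is a local response, since both $f$ and $g$ are part of the hidden
variable. By properties 1 and 3, $\alpha=vc/\sqrt{1+c^2}$ and
$\vec w=v\vec d/\sqrt{1+c^2}$. Hence
\begin{equation}
H\ge v(1+E_0).
\label{H0}
\end{equation}

\item \emph{The biased ensemble.} It has mean $\frac23v\,\vec e_z$ and satisfies
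\begin{equation}
H\ge v\bigl(1+\tfrac23ch+E_1\bigr).
\label{H1}
\end{equation}
\end{enumerate}

To construct the third ensemble, add to the hidden variable a unit vector
$\vec\xi$ with the distribution $d\nu=4\max(\xi_z,0)\,d\xi$. Such a cosine
weighting is familiar from simulations of the singlet \cite{DLR}. The mean of
$\nu$ is $\frac23\vec e_z$, and its matrix of second moments is
${\rm diag}(\frac14,\frac14,\frac12)$. Because $f$ and $g$ are odd,
\begin{equation}
\int f\,d\nu=\tfrac23f_{1z},\qquad \int g\,d\nu=\tfrac23g_{1z}.
\label{odd}
\end{equation}
Bob keeps the response $B=g(\vec b)$. We reweight the joint distribution of
$(f,g,\vec\xi)$ in two ways. Both give probability measures, by property 3.

With the weight $1+f(\vec\xi)$ the mean is $\frac23v\,\vec e_z$. By
Eqs.~(\ref{G}) and (\ref{odd}), the response $A=f(\vec d)$ gives
$\alpha=\frac23Gh$ and $\vec w=v\vec d$. Thus
\begin{equation}
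H\ge v+\tfrac23Gch .
\label{half1}
\end{equation}

With the weight $1+g(\vec\xi)$ the mean is $\frac23G\,\vec e_z$, again by
Eqs.~(\ref{G}) and (\ref{odd}). Alice now responds with $A=f(\vec d_\xi)$, where
$\vec d_\xi$ is the unit vector along $\vec d+c\vec\xi$. This gives
$\alpha=v\int\vec\xi\cdot\vec d_\xi\,d\nu$ and $\vec w=v\int\vec d_\xi\,d\nu$,
so $H\ge v\int|\vec d+c\vec\xi|\,d\nu$. For $t=\vec d\cdot\vec\xi$ we have
\begin{equation}
|\vec d+c\vec\xi|-(1+ct)=\frac{c^2(1-t^2)}{|\vec d+c\vec\xi|+1+ct}
\ge\frac{c^2(1-t^2)}{2(1+c)} .
\end{equation}
Since $\int t^2d\nu\le\frac12$, it follows that
\begin{equation}
H\ge v+\tfrac23vch+2vE_1 .
\label{half2}
\end{equation}

The equal mixture of these two ensembles has mean $u\,\vec e_z$ with
$u=(v+G)/3$. By Eqs.~(\ref{half1}) and (\ref{half2}) it satisfies
$H\ge v(1+E_1)+uch$. According to Eq.~(\ref{Gv}), $u\ge\frac23v$. We take this
mixture with probability $2v/(3u)$, and the unbiased ensemble otherwise. As
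$E_0\ge E_1$, the result has the stated mean and obeys Eq.~(\ref{H1}). The
unknown number $G$ has dropped out.

The ensembles are combined in a way that depends only on $p$. Suppose first that
$vp\le1-s$. Give the unbiased ensemble the weight $s$, and the polarized ones the
weights $(1-s\pm vp)/2$. The mean is $vp\,\vec e_z$. By Eq.~(\ref{const}), each
component contributes a nonnegative amount to both $H-y$ and $H+y$. The unbiased
one alone gives $H\mp y\ge s(v\mp c)$, which proves Eq.~(\ref{goal}).

From now on let $vp>1-s$, so that $0<p<1$. The unbiased ensemble, the biased
ensemble, and the ensemble polarized along $+\vec e_z$ receive the weights
\begin{equation}
s(1-\beta),\quad s\beta,\quad 1-s,\qquad
\beta=\frac{3(vp-1+s)}{2vs}>0 .
\label{weights}
\end{equation}
The mean is again $vp\,\vec e_z$. Introduce
\begin{equation}
x=\sqrt{\frac{1-p}{1+p}},\qquad r=\frac1v-1 .
\end{equation}
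Then $0<x<1$, and $\frac37\le r\le0.46$ by Eq.~(\ref{range}). From
$1/s=(1+x^2)/(2x)$ and $p/s=(1-x^2)/(2x)$ we get
\begin{equation}
\beta=\frac32\left[1-x-\frac{r(1-x)^2}{2x}\right].
\label{beta}
\end{equation}
Using $r\ge\frac37$,
\begin{equation}
1-\beta-\frac45x\ge\frac{143}{140}x+\frac9{28x}-\frac87>0 ,
\label{betabound}
\end{equation}
where the last step holds because $4\cdot\frac{143}{140}\cdot\frac9{28}>
\frac{64}{49}$. In particular $\beta<1$, so the weights (\ref{weights}) are
probabilities. We verify Eq.~(\ref{goal}) separately for the two signs of $h$.

Let $h=-k\le0$. Put $\mu=\frac23v\beta$ and $\omega=(1-s)/s$. Then
$\mu+\omega=vp/s$, so $(\mu+\omega)^2=v^2(\omega^2+2\omega)$. This implies
\begin{equation}
\mu^2\le2\omega(v-\mu).
\label{muomega}
\end{equation}
Dropping $E_0$ and $E_1$ in Eqs.~(\ref{H0}) and (\ref{H1}), we have
$H/s\ge v-\mu ck+\omega|c-k|$, while $y/s=c-\mu k+\omega(c-k)$. With
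$(k-c)_+=\max(k-c,0)$ this yields
\begin{align}
(H-y)/s&\ge v-c+\mu k(1-c)+2\omega(k-c)_+,\nonumber\\
(H+y)/s&\ge v+c-\mu k(1+c)\ge v-\mu>0 .
\end{align}
Multiply these inequalities. Equation (\ref{muomega}) and
$(k-c)_+\ge k(k-c)$ give
\begin{align}
&(H^2-y^2)/s^2-(v^2-c^2)\nonumber\\
&\quad\ge2(1-v)\mu ck-\mu^2k^2(1-c^2)+\mu^2k(k-c)\nonumber\\
&\quad\ge\mu ck\,[2(1-v)-\mu].
\end{align}
The last expression is nonnegative, as $\mu<\frac23v<0.6<2(1-v)$. This proves
Eq.~(\ref{goal}) for $h\le0$.

Let now $h\ge0$. Put $\delta=1-c/v$, $n=(H-y)/(sv)$, and
\begin{equation}
Y(h)=\frac y{sv}=\frac{(1-\delta)(1+x^2)+h(1-x^2)}{2x}\ge0 .
\label{Y}
\end{equation}
In these variables Eq.~(\ref{goal}) reads
\begin{equation}
n\,[n+2Y(h)]\ge\delta(2-\delta).
\label{goal2}
\end{equation}
We have two lower bounds on $n$. Using Eq.~(\ref{H0}) for the unbiased ensemble
and Eq.~(\ref{const}) for the other two, we get
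\begin{equation}
n\ge(1-\beta)(\delta+E_0).
\label{nB}
\end{equation}
Using Eq.~(\ref{H1}) for the biased ensemble instead, we get $n\ge\ell(h)$, where
\begin{equation}
\ell(h)=(1-\beta)(\delta+E_0)
+\beta\bigl[\delta+E_1-\tfrac23(1-c)h\bigr].
\label{nA}
\end{equation}

The affine function $\ell$ is decreasing. The affine function $\ell+2Y$ is
increasing, because the slope of $2Y$ is at least $2(1-x)\ge\frac43\beta$. Their
product
\begin{equation}
\Phi(h)=\ell(h)\,[\ell(h)+2Y(h)]
\end{equation}
is therefore concave. Since $\ell(0)\ge\delta$ and $Y(0)\ge1-\delta$, we have
$\Phi(0)\ge\delta(2-\delta)$. Consequently Eq.~(\ref{goal2}) holds on the whole
interval $[0,h_1]$ as soon as
\begin{equation}
\ell(h_1)\ge0,\qquad\Phi(h_1)\ge\delta(2-\delta).
\label{endpoint}
\end{equation}
Two ranges of $c$ have to be considered.

\begin{enumerate}
\item Let $0\le c\le\frac8{15}$. We take $h_1=1$. Equation (\ref{Y}) gives the
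identity $\delta x\,[\delta x+2Y(1)]=\delta(2-\delta)$, so it is enough to show
that $\ell(1)\ge\delta x$. Put
\[
D=1-c+\tfrac32(E_0-E_1),\quad Q=rc+\tfrac12(E_0-3E_1).
\]
Then $\ell(1)=\delta+E_0-\frac23\beta D$ and $Q=D-\delta-E_0$. Inserting
Eq.~(\ref{beta}) and applying the inequality of arithmetic and geometric means,
\begin{align}
\ell(1)-\delta x&=E_0x+\frac{rD(1-x)^2}{2x}-(1-x)Q\nonumber\\
&\ge(1-x)\bigl(\sqrt{2rDE_0}-Q\bigr).
\label{amgm}
\end{align}
On the present range $\sqrt{1+c^2}\le\frac{17}{15}$, so
$E_0\ge\frac{15}{32}c^2$. The function $D$ is decreasing, since
$D'\le-1+\frac32c<0$. Thus $D\ge\frac{218}{345}$, its value at $c=\frac8{15}$,
and
\[
2DE_0\ge\tfrac{109}{184}\,c^2\ge0.59\,c^2 .
\]
The function
\[
\frac{E_0-3E_1}c=\frac c{1+\sqrt{1+c^2}}-\frac{3c}{8(1+c)}
\]
is increasing, because the derivative of the first term is at least
$\frac{225}{544}$ and that of the subtracted term is at most $\frac38$. Its
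value at $c=\frac8{15}$ is $\frac{11}{92}<0.12$. Hence $Q\le(r+0.06)\,c$.
Finally,
\[
(r+0.06)^2\le0.59\,r
\]
holds at $r=\frac37$ and at $r=0.46$, and by convexity it holds in between. The
right-hand side of Eq.~(\ref{amgm}) is therefore nonnegative.

\item Let $\frac8{15}<c<v$. Then $E_0\ge\frac2{15}$, $1-c<\frac12$, and
$\delta\le\frac5{21}<\frac14$. We take $h_1=3\delta<1$. By
Eq.~(\ref{betabound}), the right-hand side of Eq.~(\ref{nB}) is at least
\[
n_*=\tfrac45x\bigl(\delta+\tfrac2{15}\bigr).
\]
The square bracket in Eq.~(\ref{nA}) is nonnegative at $h_1$, so
$\ell(h_1)\ge n_*$ as well. For $h\ge h_1$,
\[
2xY(h)\ge1+2\delta+x^2(1-4\delta)\ge1+2\delta .
\]
It follows that
\begin{equation}
2n_*Y(h)-\delta(2-\delta)\ge\frac{195\delta^2-74\delta+8}{75}>0 ,
\end{equation}
since $74^2<4\cdot195\cdot8$. At $h=h_1$ this proves Eq.~(\ref{endpoint}), and
so covers $0\le h\le h_1$. Together with Eq.~(\ref{nB}) it also proves
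Eq.~(\ref{goal2}) directly for $h_1\le h\le1$.
\end{enumerate}
Equation (\ref{goal}) is now established in all cases, and the proof of (A) is
complete. The hidden variable distribution and Bob's response depend on the
source only through Bob's reduced state.

To obtain (B), let $V=V_AV_B\le V_c$. By convexity we may assume that the state
is pure. In its Schmidt basis the joint probability is
\begin{equation}
P_{t_A,t_B}=\tfrac14\bigl[1+p\,(mt_Aa_z+m't_Bb_z)
+mm'V\,\vec a\cdot T\vec b\,\bigr],
\end{equation}
with $T={\rm diag}(s,-s,1)$ and $(t_A,t_B)=(V_A,V_B)$. By (A), $P_{1,V}$ is local
realistic, and so is $P_{V,1}$, with the roles of the observers exchanged.
Reversing both outcomes at random turns either of them into $P_{0,0}$. Now
\begin{equation}
P_{V_A,V_B}=q_1P_{1,V}+q_2P_{V,1}+(1-q_1-q_2)P_{0,0},
\end{equation}
where
\begin{equation}
q_1=\frac{V_A(1-V_B^2)}{1-V^2},\qquad q_2=\frac{V_B(1-V_A^2)}{1-V^2}.
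\end{equation}
Both coefficients are nonnegative, and $q_1+q_2=(V_A+V_B)/(1+V_AV_B)\le1$. This
proves (B).

Result (A) also bears on hidden nonlocality \cite{Popescu}. A singlet mixed with
white noise is a singlet with depolarizing noise on Bob's side, and this noise
commutes with any filter applied by Alice. Hence, for $V\le V_c$, the noisy
singlet stays local realistic for all spin measurements after any filter on one
side. Equivalently, the states
\begin{equation}
V|\psi\rangle\langle\psi|+(1-V)\,
{\rm tr}_B|\psi\rangle\langle\psi|\otimes\tfrac12 ,
\end{equation}
studied numerically in Ref.~\cite{Capibara}, have such a model for every pure
two-qubit state $\psi$ and every $V\le V_c$.

Let us finally compare these results with what the CHSH inequality gives. By the
criterion of Ref.~\cite{Horodecki}, the probabilities $P_{V_A,V_B}$ can violate
it exactly when
\begin{equation}
V_AV_B\sqrt{1+s^2}>1 .
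\end{equation}
For this inequality the singlet, $s=1$, is thus the best source, with threshold
$1/\sqrt2\approx0.707$ (see also Ref.~\cite{PalGhosh}). That argument concerns
one inequality without marginal terms, and it does not exclude that another
inequality profits from the biased marginals of a partially entangled state.
Results (A) and (B) exclude this for all two-outcome Bell inequalities, with any
number of settings. They do not narrow the numerical interval for $K_G(3)$, and
they leave open tests with more than two outcomes and tests with filters on both
sides. Among two-outcome tests with a spin analyzer, no choice of source or
settings has a threshold visibility below $1/K_G(3)$.

\end{document}
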